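\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\dv}{div}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\lb}{\overline{\lambda}}
\newtheorem{thm}{Theorem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{xpl}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\title{Universal gap bounds for Robin and Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the inequalities of Payne--P\'olya--Weinberger and of Yang from the Dirichlet to the Robin boundary condition, for every bounded Lipschitz domain of $\Rl^n$, every index and every positive Robin parameter.
The bounds involve only the eigenvalues, the dimension and the parameter.
They give back the classical inequalities in the Dirichlet limit, and one of them is optimal up to a factor $1+O(n^{-1/2})$, uniformly in the parameter.
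A further version covers the Neumann condition and negative parameters.
\end{abstract}

\section*{Introduction}

An inequality between eigenvalues of the Laplacian is called universal when it holds on every domain and contains no geometric quantity.
The survey \cite{ash} gives an account of the subject.
In this article, $\Omega$ is a bounded open subset of $\Rl^n$, $n\geq2$, with Lipschitz boundary and outer normal $\nu$.
The eigenvalues of $-\Delta$ are written $\lambda_1\leq\lambda_2\leq\dots$ whatever the boundary condition, $(u_i)$ is a real orthonormal basis of eigenfunctions, and
$$\lb_k=\frac{\lambda_1+\dots+\lambda_k}{k}.$$

The first universal inequality goes back to 1956 (see \cite{ppw} for the plane and \cite{ash} for general $n$).
\begin{thm}[Payne--P\'olya--Weinberger]\label{ppw}
The Dirichlet eigenvalues of $\Omega$ satisfy
$$\lambda_{k+1}-\lambda_k\leq\frac4n\,\lb_k.$$
\end{thm}

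It was strengthened in \cite{yang} (see also \cite{hs}).
\begin{thm}[Yang]\label{yang}
The Dirichlet eigenvalues of $\Omega$ satisfy
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\leq\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.$$
\end{thm}

We consider the problem of finding such inequalities for the Robin condition
$$\partial_\nu u+\alpha u=0\quad\text{on }\dO.$$
The classical proofs multiply the eigenfunctions by the coordinates.
When the eigenfunctions do not vanish on $\dO$, this creates boundary terms with the factor $x\cdot\nu$, which depends on the size and shape of $\Omega$.

The earlier results that we know of all keep some geometry.
Payne and Schaefer \cite{ps} bound $\lambda_2/\lambda_1$ when $\alpha$ exceeds a threshold depending on the domain.
The recent preprint \cite{rob} proves that the disk maximizes $\lambda_2/\lambda_1$ among convex planar domains of given area, when $\alpha$ is large.
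For the Neumann condition, the gap bounds of Harrell and Michel \cite{hm} and of Levitin and Parnovski \cite{lp} contain geometric terms, and the inequalities of Funano \cite{fun} and of Tang and Zhang \cite{tz} require convexity.
To our knowledge, no universal Robin analogue of Theorem \ref{ppw} or Theorem \ref{yang} was available.

Our first result is such an analogue, with no restriction on $\Omega$, on $k$ or on $\alpha>0$.
\begin{thm}\label{main}
Let $\alpha>0$. For every $k\geq1$, the Robin eigenvalues of $\Omega$ satisfy
\begin{equation}\label{e1}
\lambda_{k+1}-\lambda_k\leq\frac4n\,\lb_k+\frac{32}{27}\,\frac{n+2}{n^2}\,\frac{\lb_k^{\,2}}{\alpha^2}
\end{equation}
and
\begin{equation}\label{e2}
\lambda_{k+1}-\lambda_k\leq\frac{n+2}{n^2}\,G_\alpha(\lb_k),\qquad
G_\alpha(\lambda)=\begin{cases}4\lambda&\text{if }\lambda\leq\alpha^2,\\(\alpha+\lambda/\alpha)^2&\text{if }\lambda\geq\alpha^2.\end{cases}
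\end{equation}
\end{thm}

Letting $\alpha\to\infty$ in \eqref{e1} gives Theorem \ref{ppw}.
The quadratic term cannot be removed, since every ball satisfies $\lambda_2-\lambda_1\geq\frac{n-1}{n^2}\lambda_1^2/\alpha^2$ (Remark \ref{nec}).
In fact the whole function $G_\alpha$, with its change of regime at $\lambda=\alpha^2$, is the right one in high dimension.
\begin{thm}\label{ball}
Let $\alpha>0$ and $k\geq1$, and let $B$ be the ball whose first Robin eigenvalue, for the same $\alpha$, equals $\lb_k(\Omega)$. Then
$$\lambda_{k+1}(\Omega)-\lambda_k(\Omega)\leq\frac{n+2}{n^2}\,G_\alpha(\lambda_1(B))\leq C_n\,\bigl(\lambda_2(B)-\lambda_1(B)\bigr),$$
where
$$C_n=\frac{n+2}{n-1}\Bigl(1+\sqrt{2/n}\Bigr)^4=1+O(n^{-1/2}).$$
\end{thm}

So the first gap of a ball is asymptotically the largest possible gap, among all domains and all indices, for given $\alpha$ and $\lb_k$.
We do not prove that the ball is exactly extremal in a fixed dimension, as Ashbaugh and Benguria \cite{ab} did for the first Dirichlet gap.
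We also leave aside the maximization of $\lambda_2/\lambda_1$ at fixed volume, for which we refer to \cite{lau,rob}.

Yang's inequality extends as follows.
\begin{thm}\label{ryang}
Let $\alpha>0$. For every $k\geq1$, the Robin eigenvalues of $\Omega$ satisfy
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\leq\frac2n\left(1+\sqrt{1+\frac{8(n+2)}{27}\,\frac{\lambda_{k+1}-\lambda_1}{\alpha^2}}\,\right)\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i.$$
\end{thm}

For the Neumann condition, $\lambda_1=0$ and scaling rule out a bound of the first gap by $\lambda_1$ alone.
One more quantity is enough, and the resulting bound holds for $\alpha$ of any sign.
\begin{thm}\label{neu}
Let $\alpha\in\Rl$ and $k\geq1$. Set
$$K=\frac1k\sum_{i=1}^k\int_\Omega|\nabla u_i|^2,\qquad M=\frac1k\sum_{i=1}^k\int_{\dO}u_i^2.$$
Then
$$\lambda_{k+1}-\lambda_k\leq\frac{n+2}{n^2}\bigl(2\sqrt K+M\bigr)^2.$$
\end{thm}

This is again a relation between spectral quantities.
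Indeed, when $\lambda_k<\lambda_{k+1}$, first-order perturbation theory gives $M=\partial_\alpha\lb_k$ and $K=\lb_k-\alpha\,\partial_\alpha\lb_k$.

All these statements come from one theorem, in which a potential and a variable boundary coefficient are allowed.
\begin{thm}\label{gen}
Let $V\in L^\infty(\Omega)$ and $\sigma\in L^\infty(\dO)$ be real, and let $(\lambda_i,u_i)$ be the eigenpairs of the form
\begin{equation}\label{form}
q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Vuv)+\int_{\dO}\sigma uv,\qquad u,v\in H^1(\Omega).
\end{equation}
Take $z>\lambda_1$, $T>0$ and $\beta>0$, and set
\begin{equation}\label{wts}
\theta_i=\min\Bigl(1,\frac{(z-\lambda_i)_+}{T}\Bigr),\qquad
\ell=\frac{\sum_i\theta_i\left(\int_\Omega|\nabla u_i|^2+\beta\int_{\dO}u_i^2\right)}{\sum_i\theta_i^2}.
\end{equation}
Then
$$T\leq\frac4n\,\ell+\frac{32}{27}\,\frac{n+2}{n^2}\,\frac{\ell^2}{\beta^2}\qquad\text{and}\qquad T\leq\frac{n+2}{n^2}\Bigl(\beta+\frac\ell\beta\Bigr)^2.$$
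\end{thm}

The proof has two ingredients of known type.
The first is the use of the test functions $x_ju_i$ and of commutator sum rules, as in \cite{ppw,yang,hs}.
It shows that a large gap forces the eigenfunctions to have a small variance around a centre, which is an $n$-tuple of matrices.
The second is the classical way of bounding an energy from below by a vector field $\Phi$ and the expression $\dv\Phi-|\Phi|^2$, due to Hersch and Protter \cite{her,pro}; for the Robin problem it is closely related to Bossel's method \cite{bos}.
If $|\Phi|\leq\alpha$, the boundary term is absorbed by the Robin energy, whatever the domain.
The new step is to apply a bounded, hence nonlinear, field around a centre made of matrices which need not commute.

Section \ref{short} treats the first gap, for which the centre is a point and the proof is short.
Section \ref{unc} introduces the matrix centre and proves the uncertainty principle attached to it.
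Section \ref{gaps} derives Theorem \ref{gen} and its consequences, and ends with the comparison with balls.

\section{The first gap in a few lines}\label{short}

We prove here the case $k=1$ of \eqref{e1}.
The vector field that we use will serve again later.

Given $p,\beta>0$, put $R=\frac{3\beta}{2p}$ and
\begin{equation}\label{psi}
\psi(r)=\begin{cases}pr-\dfrac{pr^3}{3R^2}&\text{if }0\leq r\leq R,\\[1ex] \beta&\text{if }r\geq R,\end{cases}
\qquad\Psi(y)=\psi(|y|)\frac{y}{|y|}.
\end{equation}
The function $\psi$ is $\mathcal C^1$, concave and nondecreasing, and $\psi(r)\leq\min(\beta,pr)$.

\begin{lem}\label{cub}
For all $y\in\Rl^n$ we have
$$\dv\Psi(y)\geq np-c_0|y|^2,\qquad\text{where }c_0=\frac{(n+2)p}{3R^2}=\frac{4(n+2)p^3}{27\beta^2}.$$
\end{lem}

\noindent\textbf{Proof: }
For $|y|\leq R$ this is an equality.
For $r=|y|\geq R$ we have $\dv\Psi+c_0r^2=(n-1)\beta/r+c_0r^2$.
This function of $r$ equals $np$ at $r=R$.
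It is convex, and its derivative at $R$ is
$$-\frac{2(n-1)p}{3R}+\frac{2(n+2)p}{3R}>0.$$
So it is at least $np$ on $[R,\infty)$. $\square$

\medskip
\noindent\textbf{Proof of \eqref{e1} for $k=1$: }
Write $u=u_1$, and put the origin at the barycentre of the probability density $u^2$.
Each function $x_ju$ is then orthogonal to $u$, and its Robin energy is $1+\lambda_1\int x_j^2u^2$.
The variational principle, summed over $j$, gives
\begin{equation}\label{var1}
(\lambda_2-\lambda_1)\int_\Omega|x|^2u^2\leq n.
\end{equation}

Take $\beta=\alpha$ in \eqref{psi}.
Expanding $\int_\Omega|\nabla u+u\Psi|^2\geq0$, integrating by parts and using $|\Psi|\leq\alpha$ on $\dO$, we find
$$\lambda_1=\int_\Omega|\nabla u|^2+\alpha\int_{\dO}u^2\geq\int_\Omega(\dv\Psi-|\Psi|^2)\,u^2\geq np-(p^2+c_0)\int_\Omega|x|^2u^2.$$
With $p=2\lambda_1/n$, this says that $\int|x|^2u^2\geq\lambda_1/(p^2+c_0)$.
Now \eqref{var1} yields
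$$\lambda_2-\lambda_1\leq\frac{n(p^2+c_0)}{\lambda_1}=\frac4n\,\lambda_1+\frac{32}{27}\,\frac{n+2}{n^2}\,\frac{\lambda_1^2}{\alpha^2}.\qquad\square$$

For $k>1$ no single origin can work: think of $k$ equal balls far from each other.

\section{An uncertainty principle with a matrix centre}\label{unc}

We first extend \eqref{var1} to several eigenfunctions.
We then describe the vector fields that can be used, and prove the corresponding lower bound for the energy.
Below, $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\subsection{The centre and the variance}

\begin{defi}\label{dev}
Let $\theta_1,\dots,\theta_k\in(0,1]$, let $A^1,\dots,A^n$ be real symmetric $k\times k$ matrices, and let $u_1,\dots,u_k\in H^1(\Omega)$ be real.
The deviations of $u=(u_1,\dots,u_k)$ from the centre $A=(A^1,\dots,A^n)$ are the functions
$$W^j_i=\theta_ix_ju_i-\sum_{l=1}^kA^j_{il}\,\theta_lu_l,\qquad1\leq i\leq k,\quad1\leq j\leq n.$$
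The variance of $u$ around $A$ is
$$\mathcal V=\sum_{j=1}^n\sum_{i=1}^k\theta_i\|W^j_i\|^2.$$
\end{defi}

\begin{lem}\label{var}
In the setting of Theorem \ref{gen}, let $k$ be the number of eigenvalues smaller than $z$, and let $A^j_{il}=\int_\Omega x_ju_iu_l$ for $i,l\leq k$. Then
$$\mathcal V\leq\frac nT\sum_{i=1}^k\theta_i^2.$$
\end{lem}

\noindent\textbf{Proof: }
Fix $j$ and write $x$, $A_{il}$, $W_i$ for $x_j$, $A^j_{il}$, $W^j_i$.
All indices $i,l$ run from $1$ to $k$.
Set $w_i=xu_i-\sum_lA_{il}u_l$.
This function is orthogonal to $u_1,\dots,u_k$, so $q(w_i,w_i)\geq\lambda_{k+1}\|w_i\|^2\geq z\|w_i\|^2$.

The product rule gives
$$q(xu_i,xu_i)=q(u_i,x^2u_i)+\|u_i\|^2=\lambda_i\|xu_i\|^2+1.$$
The decomposition $xu_i=w_i+\sum_lA_{il}u_l$ is orthogonal both for $q$ and in $L^2$, so
$$q(w_i,w_i)-\lambda_i\|w_i\|^2=1-\sum_l(\lambda_l-\lambda_i)A_{il}^2.$$
Since $z-\lambda_i\geq T\theta_i$, we obtain
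$$T\theta_i\|w_i\|^2\leq1-\sum_l(\lambda_l-\lambda_i)A_{il}^2.$$
Multiply by $\theta_i^2$ and sum over $i$.
For $i<l$ we have $0\leq T(\theta_i-\theta_l)\leq\lambda_l-\lambda_i$, hence
\begin{align*}
T\sum_i\theta_i^3\|w_i\|^2&\leq\sum_i\theta_i^2-\sum_{i<l}(\theta_i^2-\theta_l^2)(\lambda_l-\lambda_i)A_{il}^2\\
&\leq\sum_i\theta_i^2-T\sum_{i<l}(\theta_i+\theta_l)(\theta_i-\theta_l)^2A_{il}^2.
\end{align*}

On the other hand, $W_i=\theta_iw_i+\sum_l(\theta_i-\theta_l)A_{il}u_l$, so that
$$\sum_i\theta_i\|W_i\|^2=\sum_i\theta_i^3\|w_i\|^2+\sum_{i<l}(\theta_i+\theta_l)(\theta_i-\theta_l)^2A_{il}^2\leq\frac1T\sum_i\theta_i^2.$$
Summing over $j$ proves the lemma. $\square$

\subsection{Admissible triples}

\begin{defi}\label{adm}
A triple $(\beta,c,\Lambda)$ with $\beta,c>0$ and $\Lambda\in\Rl$ is admissible if there is an odd map $\Phi:\Rl^n\to\Rl^n$, with Lipschitz constant at most $\sqrt c$, such that $|\Phi|\leq\beta$ and
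$$\dv\Phi(y)-|\Phi(y)|^2+c|y|^2\geq\Lambda\quad\text{for almost every }y.$$
\end{defi}

The Lipschitz condition played no role in Section \ref{short}, but it is needed when $k>1$.
It is easy to check for radial fields.
Let $\Phi(y)=\varphi(|y|)y/|y|$ with $\varphi$ Lipschitz, concave and nondecreasing, and $\varphi(0)=0$.
Then $D\Phi$ is symmetric with eigenvalues $\varphi'(r)$ and $\varphi(r)/r$, so the Lipschitz constant of $\Phi$ is $\varphi'(0)$.

\begin{lem}\label{trip}
Let $\beta>0$. The following triples are admissible:
\begin{align*}
\text{(a)}\quad&\Bigl(\beta,\ p^2+\frac{4(n+2)p^3}{27\beta^2},\ np\Bigr)&&\text{for every }p>0,\\
\text{(b)}\quad&\Bigl(\beta,\ \frac{(n+2)\beta^4s^3}{2n^3},\ \beta^2\Bigl(\frac{3s}2-1\Bigr)\Bigr)&&\text{for every }s\geq1.
\end{align*}
\end{lem}

\noindent\textbf{Proof: }
For (a), take $\Phi=\Psi$.
Its Lipschitz constant is $p$, and we conclude by Lemma \ref{cub} and $|\Psi(y)|\leq p|y|$.

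For (b), call the triple $(\beta,c,\Lambda)$ and take $p=\frac{3\beta^2s}{2n}$ in \eqref{psi}.
Then $c=c_0$ and $\Lambda=np-\beta^2>0$.
Put $p_0=\Lambda/n$.
The identity
$$\frac{s^3}2-\Bigl(\frac{3s}2-1\Bigr)^2=\frac{(s-2)^2(2s-1)}4$$
shows that $p_0^2\leq\frac{\beta^4s^3}{2n^2}\leq c$.

Let $\Phi$ be the radial field with profile $\varphi(r)=\min(p_0r,\psi(r))$.
This profile is concave, nondecreasing and bounded by $\beta$, and $\varphi'(0)=p_0\leq\sqrt c$.
As $\psi(r)/r$ decreases from $p>p_0$ to $0$, there is $r_0>0$ such that $\Phi(y)=p_0y$ for $|y|<r_0$ and $\Phi=\Psi$ for $|y|>r_0$.
In the first region,
$$\dv\Phi-|\Phi|^2+c|y|^2=np_0+(c-p_0^2)|y|^2\geq\Lambda.$$
In the second, Lemma \ref{cub} and $|\Psi|\leq\beta$ give
$$\dv\Phi-|\Phi|^2+c|y|^2\geq np-\beta^2=\Lambda.\qquad\square$$

\subsection{The lower bound for the energy}

The next statement is about arbitrary functions. They need not be eigenfunctions, nor be orthogonal.

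\begin{thm}\label{up}
Let $(\beta,c,\Lambda)$ be admissible. For all $\theta$, $A$ and $u$ as in Definition \ref{dev},
$$\Lambda\sum_{i=1}^k\theta_i^2\|u_i\|^2\leq\sum_{i=1}^k\theta_i\left(\int_\Omega|\nabla u_i|^2+\beta\int_{\dO}u_i^2\right)+c\,\mathcal V.$$
\end{thm}

\noindent\textbf{Proof: }
We begin with two reductions.
For fixed $\theta$ and $A$, both sides are continuous on $H^1(\Omega)^k$.
So we may assume that the $u_i$ are smooth on $\overline\Omega$.

We may also assume that $\Phi$ is smooth.
Indeed, let $\Phi_\delta$ be the convolution of $\Phi$ with an even smooth probability density supported in the ball of radius $\delta$.
It is odd, bounded by $\beta$ and $\sqrt c$-Lipschitz.
By Jensen's inequality,
$$\dv\Phi_\delta-|\Phi_\delta|^2+c|y|^2\geq\Lambda-c\delta^2,$$
and we can let $\delta\to0$ in the final inequality.

Fix $\varepsilon>0$.
Equip $\Rl^{k+1}$ with the scalar product
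$$\langle\xi,\eta\rangle=\xi_0\eta_0+\sum_{i=1}^k\theta_i\xi_i\eta_i,$$
and write $|\cdot|_\theta$ for its norm.
Consider the $\Rl^{k+1}$-valued functions
$$U=(\sqrt\varepsilon,u_1,\dots,u_k),\qquad W^j=(0,W^j_1,\dots,W^j_k),$$
and the scalar functions
$$\rho=|U|_\theta^2=\varepsilon+\sum_i\theta_iu_i^2,\qquad\tau=\sum_i\theta_i^2u_i^2.$$
We have $0\leq\tau\leq\rho$ because $\theta_i\leq1$.
At each point of $\overline\Omega$, split $W^j$ along $U$:
$$W^j=y_jU+N^j,\qquad y_j=\frac{\langle U,W^j\rangle}{\rho},\qquad\langle U,N^j\rangle=0.$$
The smooth map $y=(y_1,\dots,y_n):\overline\Omega\to\Rl^n$ replaces the position relative to the barycentre used in Section \ref{short}.
By Pythagoras' theorem,
\begin{equation}\label{pyth}
\sum_j|W^j|_\theta^2=\rho|y|^2+\sum_j|N^j|_\theta^2.
\end{equation}

Let us differentiate $y$.
From Definition \ref{dev},
$$\langle U,W^j\rangle=x_j\tau-\sum_{i,l}A^j_{il}\,\theta_i\theta_l\,u_iu_l.$$
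Since $A^j$ is symmetric, this gives
$$\partial_m\langle U,W^j\rangle=\delta_{jm}\tau+2\langle\partial_mU,W^j\rangle.$$
Together with $\partial_m\rho=2\langle\partial_mU,U\rangle$, we get the key identity
\begin{equation}\label{key}
\rho\,\partial_my_j=\delta_{jm}\tau+2\langle\partial_mU,N^j\rangle.
\end{equation}

Now consider the vector field $Y=\rho\,\Phi(y)$ on $\overline\Omega$.
By \eqref{key} and the chain rule,
$$\dv Y=\tau\,(\dv\Phi)(y)+2\sum_m\langle\partial_mU,Q^m\rangle,\qquad
Q^m=\Phi_m(y)\,U+\sum_j(\partial_j\Phi_m)(y)\,N^j.$$
The $N^j$ are orthogonal to $U$, and the matrix $D\Phi$ has operator norm at most $\sqrt c$.
Using \eqref{pyth}, we deduce
$$\sum_m|Q^m|_\theta^2\leq\rho|\Phi(y)|^2+c\sum_j|N^j|_\theta^2=c\sum_j|W^j|_\theta^2-\rho\bigl(c|y|^2-|\Phi(y)|^2\bigr).$$
As $2\langle\partial_mU,Q^m\rangle\geq-|\partial_mU|_\theta^2-|Q^m|_\theta^2$, it follows that
$$\dv Y+\sum_m|\partial_mU|_\theta^2+c\sum_j|W^j|_\theta^2\geq\tau\,(\dv\Phi)(y)+\rho\bigl(c|y|^2-|\Phi(y)|^2\bigr).$$
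The last bracket is nonnegative, because $\Phi(0)=0$ and $\Phi$ is $\sqrt c$-Lipschitz.
So we may replace $\rho$ by $\tau$ in front of it, and admissibility gives
$$\dv Y+\sum_i\theta_i|\nabla u_i|^2+c\sum_{i,j}\theta_i(W^j_i)^2\geq\Lambda\tau.$$

It remains to integrate over $\Omega$.
The divergence theorem and $|\Phi|\leq\beta$ give
$$\int_\Omega\dv Y=\int_{\dO}\rho\,\Phi(y)\cdot\nu\leq\beta\sum_i\theta_i\int_{\dO}u_i^2+\beta\varepsilon|\dO|.$$
We conclude by letting $\varepsilon\to0$. $\square$

\begin{rmk}
The only property of the matrices $A^j$ used in \eqref{key} is their symmetry.
Their failure to commute is carried by the vectors $N^j$, whose contribution is paid for by the part of the variance that $\rho|y|^2$ does not use in \eqref{pyth}.
\end{rmk}

\section{Bounds for all the gaps}\label{gaps}

Lemma \ref{var} bounds the variance from above and Theorem \ref{up} bounds it from below.
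We compare the two.

\medskip
\noindent\textbf{Proof of Theorem \ref{gen}: }
Let $k$ and $A$ be as in Lemma \ref{var}.
We have $k\geq1$, and $\theta_i>0$ exactly for $i\leq k$.
Apply Theorem \ref{up} to $u_1,\dots,u_k$ and divide by $\sum_i\theta_i^2$.
For every admissible triple $(\beta,c,\Lambda)$, this gives
\begin{equation}\label{master}
\Lambda\leq\ell+\frac{nc}{T}.
\end{equation}
Note that $\ell>0$, since a function with zero gradient and zero trace vanishes.

With triple (a) of Lemma \ref{trip} and $p=2\ell/n$, inequality \eqref{master} reads
$$2\ell\leq\ell+\frac nT\left(\frac{4\ell^2}{n^2}+\frac{32(n+2)\ell^3}{27n^3\beta^2}\right),$$
which is the first bound.

With triple (b) and $s=1+\ell/\beta^2$, we have $\Lambda-\ell=\beta^2s/2$.
So \eqref{master} reads
$$\frac{\beta^2s}2\leq\frac{(n+2)\beta^4s^3}{2n^2T},\qquad\text{that is,}\qquad T\leq\frac{n+2}{n^2}(\beta s)^2.$$
Since $\beta s=\beta+\ell/\beta$, this is the second bound. $\square$

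\medskip
\noindent\textbf{Proof of Theorems \ref{main} and \ref{neu}: }
We may assume $\lambda_k<\lambda_{k+1}$.
Apply Theorem \ref{gen} with $V=0$, $\sigma=\alpha$, $z=\lambda_{k+1}$ and $T=\lambda_{k+1}-\lambda_k$.
Then $\theta_i=1$ for $i\leq k$ and $\theta_i=0$ for $i>k$, so $\ell=K+\beta M$.
The second bound becomes
$$T\leq\frac{n+2}{n^2}\Bigl(\beta+\frac K\beta+M\Bigr)^2,$$
and the infimum over $\beta>0$ gives Theorem \ref{neu}.

Suppose now $\alpha>0$.
Since $K+\alpha M=\lb_k$, we have $\ell\leq\lb_k$ for $\beta\leq\alpha$.
The first bound with $\beta=\alpha$ is \eqref{e1}.
The second bound gives \eqref{e2}, because
\begin{equation}\label{G}
G_\alpha(\lambda)=\min_{0<\beta\leq\alpha}\Bigl(\beta+\frac\lambda\beta\Bigr)^2.\qquad\square
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{ryang}: }
We may assume $\lambda_1<\lambda_{k+1}$.
Take $z=\lambda_{k+1}$, $T=z-\lambda_1$ and $\beta=\alpha$.
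Then $\theta_i=(z-\lambda_i)_+/T$, and $\ell=T/\gamma$ with
$$\gamma=\frac{\sum_{i\leq k}(z-\lambda_i)^2}{\sum_{i\leq k}(z-\lambda_i)\lambda_i}.$$
The first bound of Theorem \ref{gen}, multiplied by $\gamma^2/T$, is
$$\gamma^2\leq\frac4n\,\gamma+\frac{32(n+2)}{27n^2}\,\frac T{\alpha^2}.$$
So $\gamma$ is at most the positive root of the corresponding equation, which is the stated factor. $\square$

\begin{rmk}
These proofs use only $\int_\Omega|\nabla u_i|^2+\alpha\int_{\dO}u_i^2\leq\lambda_i$, since both bounds of Theorem \ref{gen} increase with $\ell$.
Hence Theorems \ref{main} and \ref{ryang} hold for the form \eqref{form} whenever $V\geq0$ and $\sigma\geq\alpha>0$.
\end{rmk}

We turn to the comparison with balls.
Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_{n/2-1}$, and put
$$h(\lambda)=\sum_{m\geq1}\frac{2\lambda}{j_m^2-\lambda},\qquad0<\lambda<j_1^2.$$
This function increases from $0$ to $+\infty$.

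\begin{lem}\label{unit}
Let $0<\lambda<j_1^2$ and $\alpha=h(\lambda)$. The Robin eigenvalues of the unit ball for the parameter $\alpha$ satisfy $\lambda_1=\lambda$ and $\lambda_2-\lambda_1\geq n-1$. Moreover,
\begin{equation}\label{ric}
\alpha+\frac\lambda\alpha\leq n+\frac{2\lambda}{j_1^2-\lambda}.
\end{equation}
\end{lem}

\noindent\textbf{Proof: }
By the product formula for Bessel functions \cite[\S15.41]{wat}, the radial solution of $\Delta u+\lambda u=0$ with $u(0)=1$ is
$$u(r)=\prod_{m\geq1}\Bigl(1-\frac{\lambda r^2}{j_m^2}\Bigr).$$
It is positive on $[0,1]$, and
$$f(r):=-\frac{u'(r)}{u(r)}=\sum_m\frac{2\lambda r}{j_m^2-\lambda r^2}$$
satisfies $f(1)=\alpha$.
So $u$ is the first Robin eigenfunction and $\lambda_1=\lambda$.

Differentiating the series gives
$$f'(1)=\sum_m\frac{2\lambda}{j_m^2-\lambda}\Bigl(1+\frac{2\lambda}{j_m^2-\lambda}\Bigr)\leq\alpha\Bigl(1+\frac{2\lambda}{j_1^2-\lambda}\Bigr).$$
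The equation for $u$ gives $f'(1)=\alpha^2-(n-1)\alpha+\lambda$, and \eqref{ric} follows.

For the gap, we separate variables.
Let $\lambda^*$ be the lowest Robin eigenvalue in the sector of spherical harmonics of degree $1$.
The sectors of higher degree have larger eigenvalues.
The second radial Robin eigenvalue is at least the second radial Neumann eigenvalue, which is the square of the first positive zero of $J_{n/2}$.
This number is also the lowest Dirichlet eigenvalue in the sector of degree $1$, so it is at least $\lambda^*$.
Hence $\lambda_2=\lambda^*$.

The quadratic form of the sector of degree $1$ is the radial form plus the potential $(n-1)/r^2\geq n-1$.
Therefore $\lambda^*\geq\lambda_1+n-1$. $\square$

\begin{rmk}\label{nec}
On the unit ball, the constant test function gives $\lambda_1\leq n\alpha$.
Lemma \ref{unit} then yields
$$\lambda_2-\lambda_1\geq\frac{n-1}{n^2}\,\frac{\lambda_1^2}{\alpha^2},$$
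and by scaling this holds on every ball.
\end{rmk}

\noindent\textbf{Proof of Theorem \ref{ball}: }
Put $\lambda=\lb_k(\Omega)>0$.
By Lemma \ref{unit} and scaling, the ball of radius $r$ has first eigenvalue $\lambda$ exactly when $r<j_1/\sqrt\lambda$ and $h(\lambda r^2)/r=\alpha$.
The function $r\mapsto h(\lambda r^2)/r$ increases from $0$ to $+\infty$ on $(0,j_1/\sqrt\lambda)$, so $B$ exists and its radius is unique.

The first inequality of the theorem is \eqref{e2}.
The second is invariant under scaling, so we may assume that $B$ is the unit ball and $\alpha=h(\lambda)$.
For $0<t<1$, set $\lambda'=(1-t)\lambda$ and $\beta=h(\lambda')<\alpha$.
We have $j_1^2-\lambda'\geq t\lambda$.
Applying \eqref{ric} to $\lambda'$, we get
$$\beta+\frac\lambda\beta\leq\frac1{1-t}\Bigl(\beta+\frac{\lambda'}\beta\Bigr)\leq\frac1{1-t}\Bigl(n+\frac{2(1-t)}t\Bigr)=\frac n{1-t}+\frac2t.$$
For $t=\sqrt2/(\sqrt n+\sqrt2)$, the right-hand side equals $(\sqrt n+\sqrt2)^2$.
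By \eqref{G} and Lemma \ref{unit},
$$\frac{n+2}{n^2}\,G_\alpha(\lambda)\leq(n+2)\Bigl(1+\sqrt{2/n}\Bigr)^4=C_n(n-1)\leq C_n\bigl(\lambda_2(B)-\lambda_1(B)\bigr).\qquad\square$$

\begin{thebibliography}{99}

\bibitem{ash} M.~S. Ashbaugh, \emph{Isoperimetric and universal inequalities for eigenvalues}, arXiv:math/0008087.

\bibitem{ab} M.~S. Ashbaugh and R.~D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. 135 (1992), 601--628.

\bibitem{bos} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 47--50.

\bibitem{fun} K. Funano, \emph{A note on the distribution of Neumann eigenvalues of the Laplacian on a Euclidean convex domain}, arXiv:2603.16135.

\bibitem{hm} E.~M. Harrell and P.~L. Michel, \emph{Commutator bounds for eigenvalues, with applications to spectral geometry}, Comm. Partial Differential Equations 19 (1994), 2037--2055.

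\bibitem{hs} E.~M. Harrell and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. 349 (1997), 1797--1809.

\bibitem{her} J. Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. 11 (1960), 387--413.

\bibitem{lau} R.~S. Laugesen, \emph{The Robin Laplacian---spectral conjectures, rectangular theorems}, J. Math. Phys. 60 (2019), 121507.

\bibitem{lp} M. Levitin and L. Parnovski, \emph{Commutators, spectral trace identities, and universal estimates for eigenvalues}, J. Funct. Anal. 192 (2002), 425--445.

\bibitem{ppw} L.~E. Payne, G. P\'olya and H.~F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

\bibitem{ps} L.~E. Payne and P.~W. Schaefer, \emph{Eigenvalue and eigenfunction inequalities for the elastically supported membrane}, Z. Angew. Math. Phys. 52 (2001), 888--895.

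\bibitem{pro} M.~H. Protter, \emph{Lower bounds for the first eigenvalue of elliptic equations}, Ann. of Math. 71 (1960), 423--444.

\bibitem{tz} Q. Tang and H. Zhang, \emph{Sharp ratios for low-index Neumann eigenvalues on convex domains}, arXiv:2607.05388.

\bibitem{wat} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{yang} H.~C. Yang, \emph{An estimate of the difference between consecutive eigenvalues}, ICTP preprint IC/91/60, Trieste, 1991.

\bibitem{rob} \emph{A Payne--P\'olya--Weinberger inequality for Robin eigenvalues on convex planar domains}, preprint, arXiv:2612.22316.

\end{thebibliography}
\end{document}
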